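\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Example}{Example}
\newtheorem{Assumption}{Assumption}
\newtheorem{PropA}{Proposition}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\var}{\operatorname{var}}

\begin{document}
\title{The Value of Feedback in Decentralized Detection with Many Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider decentralized Bayesian testing of $M$ hypotheses by a large number of sensors. We determine how much feedback can improve the error exponent, and how many rounds of feedback are needed. For messages of a given number of bits and arbitrary observation distributions, no feedback architecture improves on the parallel configuration by more than a factor $64M$. In the limit of weak observations, the largest possible factor is exactly $M-1$. Our main result concerns networks that report in $r$ stages. For any observation distributions and any set of allowed quantizers, if unrestricted feedback achieves an exponent $\cE\le1$, then $r$ stages achieve $c\,\cE M^{-1/r}$, where $c>0$ is an absolute constant. A single problem with one-bit messages shows that the order $M^{-1/r}$ is optimal for all $r$ simultaneously. Thus, in this range, $\Theta(\log M)$ stages are sufficient, and in general necessary, to obtain a constant fraction of the optimal exponent. We also prove a counterpart for finitely many sensors.
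\end{abstract}

\section{Introduction}

In decentralized detection \cite{TenSan}, sensors quantize their observations and a fusion center uses the quantized messages to decide which hypothesis is true. If earlier messages are fed back to the sensors, later quantizers can be aimed at the hypotheses that remain plausible. Every round of feedback costs time and communication. A designer therefore wants to know how large the benefit can be, and how much of it survives when there are only a few rounds.

Tay \cite{Tay} studied the first question for two hypotheses, and concluded that feedback is of little value in a large network whose fusion center remembers all messages. He conjectured that feedback does improve the Bayesian error exponent for $M>2$ hypotheses, and proposed the study of networks with more general loops. In this paper we answer both questions for every $M$. Feedback can multiply the exponent by a factor of order $M$, and by no more. As long as the exponent is at most one nat per sensor, a network with $r$ stages loses at most a factor of order $M^{1/r}$ against unrestricted feedback, and this is also sharp. The upper bounds hold for each individual detection problem and contain no logarithmic factors.

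\subsection{Related Literature}

Tsitsiklis \cite{Tsi} found the optimal exponent of the parallel configuration for any $M$. For $M=2$, feedback architectures are analyzed in \cite{ShaPap,KTZ,Tay}. Choosing each quantizer from the earlier messages improves neither the binary exponent \cite{Hay,Tay} nor, beyond a constant factor, the binary sample complexity \cite{KPJ}.

For $M>2$, the one-message problem is an instance of controlled sensing with a fixed sample size. Nitinawarat, Atia and Veeravalli \cite{NAV} give upper and lower bounds on the adaptive exponent, and a three-hypothesis example in which adaptive control beats open-loop control. Naghshvar and Javidi \cite{NagJav} characterize the adaptivity gain when the sample size is a stopping time. Pensia, Jog and Loh \cite{PJL} show that, for a fixed separation between hypotheses, an adaptive tournament needs $O(M\log M)$ sensors, and that $\Omega(M)$ can be necessary. Running all pairwise comparisons without feedback takes $O(M^2\log M)$ sensors. For locally private quantizers, \cite{Gopi} reduces this to $O(M\log^3M)$.

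The closest earlier result on rounds that we know of is due to Ghuge, Gupta and Nagarajan \cite{GGN}. For covering problems with $M$ scenarios, including identification from \emph{noiseless} tests, they show that $r$ rounds increase the expected cost by a factor $M^{1/r}$, up to factors polynomial in $r$ and $\log M$. Their algorithm discards the scenarios that contradict the answers. With noisy messages there may be no such scenario, and the exponent is decided by exponentially rare, misleading transcripts. We are not aware of an earlier tradeoff of this kind for error exponents.

Several of our tools are borrowed. The product structure in Lemma \ref{lem:product} is standard in communication complexity \cite{BJKS}. The potential in Lemma \ref{lem:seq} is of the kind used in feedback coding \cite{Zig,NakZhe}. Proposition \ref{prop:pairs} rests on Foster's theorem \cite{Fos} and is a relative of the Kiefer--Wolfowitz theorem \cite{KieWol}. The quantities $J^*$ and $V^*$ below play a role similar to that of the extended teaching dimension \cite{Heg}. The converse in Theorem \ref{thm:finite} is a weak form of Hellinger subadditivity \cite{Jay}, and Theorem \ref{thm:tree} uses a noisy form of pointer chasing. The main new ingredients are the comparison inequality of Lemma \ref{lem:compare} and the multi-stage strategy built on it.

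\subsection{Summary and Contributions}

Let $\cE_r$ be the optimal exponent with $r$ stages, so that $\cE_1$ refers to the parallel configuration. Let $\cE_f$ be the optimal exponent with unrestricted feedback.

\begin{enumerate}
\item We determine the {\bf largest gain from feedback}. With $b$-bit messages, $\cE_f\le64M\cE_1$ for all observation distributions, even if sensors may speak many times (Theorem \ref{thm:linear}). If likelihood ratios are bounded by $\Lambda$, then $\cE_f\le\Lambda(M-1)\cE_1$, and $M-1$ cannot be replaced by a smaller number (Theorem \ref{thm:weak}). In particular, feedback can improve the exponent for every $M\ge3$, as conjectured in \cite{Tay}.

\item We determine the {\bf tradeoff between stages and exponent}, which is our main result. For every problem and every $r$,
\[
\cE_r\ge c\,M^{-1/r}\min\{\cE_f,1\}
\]
with an absolute constant $c>0$ (Theorem \ref{thm:main}). For every $M$ there is a problem with one-bit messages in which the reverse inequality holds for all $r$, with another absolute constant (Theorem \ref{thm:tree}).

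\item We prove a {\bf finite-sample counterpart}. If $N$ sensors with sequential feedback attain error probability $1/10$ for every prior, then so do $O(rM^{1/r}N)$ sensors in $r$ stages (Theorem \ref{thm:finite}). Moreover, the order $M\log M$ of the adaptive tournament can be achieved without any feedback (Proposition \ref{prop:pairs}).
\end{enumerate}

Section \ref{sec:form} sets up the model. Section \ref{sec:par} compares feedback with the parallel configuration, and Section \ref{sec:stages} treats $r$ stages. Section \ref{sec:concl} lists what remains open. Standard facts are collected in the Appendix.

\section{Problem Formulation}\label{sec:form}

There are $n$ sensors and $M\ge2$ hypotheses $H_i$, $i\in[M]=\{1,\dots,M\}$. Under $H_i$, the observations $X_1,\dots,X_n$ are i.i.d.\ with distribution $P_i$ on a measurable space $\mathcal X$. We are given a nonempty set $\Gamma$ of allowed quantizers. Each $\gamma\in\Gamma$ is a Markov kernel from $\mathcal X$ to a finite alphabet, and $P_i^\gamma$ is the distribution of its output under $H_i$. The main example is the set $\Gamma_b$ of all measurable functions from $\mathcal X$ to $\{0,1\}^b$. Other choices of $\Gamma$ model noisy links, privacy constraints and controlled sensing.

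\subsection{Feedback Architectures}

\begin{itemize}
\item[(a)] {\bf Daisy chain with $r$ stages.} The designer divides the sensors into $r$ groups, which may be empty. Each sensor sends one message, using a quantizer in $\Gamma$ chosen as a function of the messages of the earlier groups. The case $r=1$ is the parallel configuration, and $r=2$ is the full feedback daisy chain of \cite{Tay}.
\item[(b)] {\bf Sequential feedback.} Every sensor forms its own group. We refer to this case by the index $r=\infty$.
\item[(c)] {\bf Full interaction} (for $\Gamma=\Gamma_b$ only). Bits are broadcast one at a time. The bits sent so far determine which sensor speaks next, and which function of its observation it sends. Each sensor sends at most $b$ bits in total. This covers networks with arbitrary loops, including the two-message architectures of \cite{Tay} with $b$ bits for the two messages together.
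\end{itemize}

The fusion center sees the whole transcript $\tau$ and outputs a hypothesis. We write $P_i(\tau)$ for the probability of $\tau$ under $H_i$. We allow shared randomness and record the random choices in $\tau$. It can be fixed without increasing the Bayesian error probability, so we omit it in converse proofs.

For a prior $\pi$ with positive entries, let $P_e^*(n)$ be the infimum of the error probability over the strategies of an architecture. The optimal exponent is
\[
\liminf_{n\to\infty}-\frac1n\log P_e^*(n)\in[0,\infty].
\]
It does not depend on $\pi$. Logarithms are natural, and the sign is opposite to that in \cite{Tay}, so larger exponents are better. We write $\cE_r$ for the exponent in (a) and (b). We let $\cE_f$ be the exponent in (c) if $\Gamma=\Gamma_b$, and $\cE_f=\cE_\infty$ otherwise. Then $\cE_1\le\cE_2\le\dots\le\cE_\infty\le\cE_f$.

Finally, $N_r$ is the least $n$ such that for every prior, possibly with zero entries, some $r$-stage strategy with $n$ sensors has error probability at most $1/10$.

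\subsection{Assumptions and Preliminaries}

The following assumption is in force only where it is mentioned. Theorems \ref{thm:linear}--\ref{thm:finite} do not use it.

\begin{Assumption}\label{as:LR}
There is a finite $\Lambda$ such that $P_i\le\Lambda P_j$ for all $i,j$.
\end{Assumption}

Let $\cP_a$ be the set of probability vectors on $[M]$ whose entries are at most $a$. For a probability vector $p$ and $\lambda\in[0,\infty)^M$, let
\[
G_p(\lambda)=\sum_ip_i\lambda_i-\prod_i\lambda_i^{p_i},
\]
with $0^0=1$, and let $\var_p(\lambda)$ be the variance of $\lambda_I$ when $I\sim p$. Writing $P^\gamma(y)=(P_i^\gamma(y))_{i\in[M]}$, we define
\begin{align*}
h_\gamma(i,j)&=\tfrac12\sum_y\Big(\sqrt{P_i^\gamma(y)}-\sqrt{P_j^\gamma(y)}\Big)^2=1-\sum_y\sqrt{P_i^\gamma(y)P_j^\gamma(y)},\\
J_\gamma(p)&=\sum_yG_p(P^\gamma(y))=1-\sum_y\prod_iP_i^\gamma(y)^{p_i},\\
V_\gamma(p)&=\sum_y\var_p\big(\sqrt{P^\gamma(y)}\big)=\sum_{i,j}p_ip_jh_\gamma(i,j).
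\end{align*}
If $p$ is uniform on $\{i,j\}$, then $J_\gamma(p)=h_\gamma(i,j)$. By Proposition \ref{A:d}, $V_\gamma(p)\le J_\gamma(p)$. Let
\[
h^*=\min_{i\ne j}\sup_\gamma h_\gamma(i,j),\qquad
J^*=\inf_{p\in\cP_{2/3}}\sup_\gamma J_\gamma(p),\qquad
V^*=\inf_{p\in\cP_{2/3}}\sup_\gamma V_\gamma(p).
\]
The last two measure the progress one sensor can make when its quantizer is tailored to an undecided belief $p$.

A \emph{design} $w$ is a finitely supported distribution on $\Gamma$. A sensor uses $w$ by drawing its quantizer from $w$, independently of the other sensors. We write $h_w,J_w,V_w$ for the averages over $\gamma\sim w$. These are the quantities above for the recorded pair (quantizer, message).

Let $\ell_i(\tau)=\pi_iP_i(\tau)$. The maximum a posteriori rule has error probability
\begin{equation}\label{eq:map}
\sum_\tau\Big(\sum_i\ell_i(\tau)-\max_i\ell_i(\tau)\Big)\le\sum_\tau\sum_{i<j}\sqrt{\ell_i(\tau)\ell_j(\tau)}.
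\end{equation}
We will also use that $\sum_{i<j}\sqrt{\pi_i\pi_j}\le(M-1)/2$.

\begin{Lemma}\label{lem:product}
Let $Q_l$ be finitely many distributions on $\mathcal X$, and let $s_l$ be real numbers with sum $1$. Suppose that all $s_l\ge0$, or that the $Q_l$ are mutually absolutely continuous. Let $\phi_\gamma=\sum_y\prod_lQ_l^\gamma(y)^{s_l}$, where outcomes that are null under every $Q_l$ are omitted. In each of the architectures (a)--(c),
\[
\big(\inf_\gamma\phi_\gamma\big)^n\le\sum_\tau\prod_lQ_l(\tau)^{s_l}\le\big(\sup_\gamma\phi_\gamma\big)^n .
\]
\end{Lemma}
\begin{IEEEproof}
For (a) and (b), sum over the messages from last to first. For (c), a partial transcript determines, for each sensor $k$, the set $A_k$ of observations consistent with it and the number $b_k$ of unused bits. Its probability under $Q_l$ is $\prod_kQ_l(A_k)$. Let $\phi(A)=\prod_lQ_l(A)^{s_l}$, taken to be $0$ if $A$ is null under every $Q_l$. Let $v_j(A)$ be the infimum of $\sum_C\phi(C)$ over measurable partitions of $A$ into at most $2^j$ cells $C$. Then $v_j(A)\le\phi(A)$, and $v_j(A)\le v_{j-1}(A')+v_{j-1}(A\setminus A')$ for $A'\subseteq A$. Hence $\prod_kv_{b_k}(A_k)$ is at most the sum of its values at the two extensions of the partial transcript. It equals $(\inf_\gamma\phi_\gamma)^n$ at the start and is at most $\prod_lQ_l(\tau)^{s_l}$ at the end. This proves the lower bound. Replacing infima by suprema reverses each inequality and proves the upper bound.
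\end{IEEEproof}

\begin{Lemma}\label{lem:converse}
We have $h^*\ge1-e^{-\cE_f/2}$ and $J^*\ge1-e^{-\cE_f/3}\ge\frac14\min\{\cE_f,1\}$.
\end{Lemma}
\begin{IEEEproof}
Let $p\in\cP_a$ with $a<1$. Consider a strategy whose error probability is at most $\delta\le1$ under every hypothesis. By Lemma \ref{lem:product} and H\"older's inequality,
\[
\big(1-\sup_\gamma J_\gamma(p)\big)^n\le\sum_\tau\prod_iP_i(\tau)^{p_i}
\le\sum_{k}\prod_iP_i(\text{decide }k)^{p_i}\le M\delta^{1-a}.
\]
Therefore $\sup_\gamma J_\gamma(p)\ge1-e^{-(1-a)\cE_f}$. Take $a=1/2$ and $a=2/3$.
\end{IEEEproof}

The next lemma is used only to evaluate examples.

\begin{Lemma}\label{lem:seq}
Under Assumption \ref{as:LR}, $\cE_\infty\ge\inf_{p\in\cP_{1/2}}\sup_\gamma J_\gamma(p)$.
\end{Lemma}
\begin{IEEEproof}
Let $a$ be smaller than the right-hand side, let $N\ge1$, and let $\Phi(\ell)=\big(\sum_{i<j}(\ell_i\ell_j)^{1/(2N)}\big)^N$. This is at least $\sum_{i<j}\sqrt{\ell_i\ell_j}$. Given the current vector $\ell$, consider a random pair $\{i,j\}$ with probabilities proportional to $(\ell_i\ell_j)^{1/(2N)}$. Let $p_i$ be half the probability that it contains $i$. Then $p\in\cP_{1/2}$, and we let the next sensor use a quantizer with $J_\gamma(p)\ge a$.

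A message $y$ with $\lambda=P^\gamma(y)$ multiplies $\Phi$ by $(\E e^{Z/N})^N$, where $Z=\frac12\log(\lambda_i\lambda_j)$ for the random pair. The range of $Z$ has length at most $\log\Lambda$. By Hoeffding's lemma (Proposition \ref{A:ineq}), the multiplier is at most $e^{\log^2\Lambda/(8N)}\prod_i\lambda_i^{p_i}$. Its sum over $y$ is at most $e^{-a+\log^2\Lambda/(8N)}$. Now \eqref{eq:map} gives $\cE_\infty\ge a-\log^2\Lambda/(8N)$, and we let $N\to\infty$.
\end{IEEEproof}

\section{Feedback versus the Parallel Configuration}\label{sec:par}

There are $\binom M2$ pairs of hypotheses, and each may call for its own quantizer. We first show that serving all of them at once costs only a factor $M-1$.

\begin{Proposition}\label{prop:pairs}
For every prior, the parallel configuration has $P_e^*(n)\le\frac{M-1}2e^{-nh^*/(M-1)}$. In particular, $\cE_1\ge h^*/(M-1)$.
\end{Proposition}
\begin{IEEEproof}
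Let $W$ be a distribution on pairs. By Proposition \ref{A:foster}, some pair $\{i,j\}$ satisfies $(f(i)-f(j))^2\le(M-1)\cD_W(f)$ for all $f$. Take $f=\sqrt{P^\gamma(y)}$ and sum over $y$. We obtain $h_\gamma(i,j)\le(M-1)\E_Wh_\gamma$ for every $\gamma$, and so $\sup_\gamma\E_Wh_\gamma\ge h^*/(M-1)$. By Proposition \ref{A:minimax}, for every $a<h^*/(M-1)$ there is a design with $h_w(i,j)\ge a$ for all $i\neq j$. If every sensor uses it, \eqref{eq:map} is at most $\frac{M-1}2(1-a)^n$.
\end{IEEEproof}

\subsection{Bounded Likelihood Ratios}

\begin{Lemma}\label{lem:two}
Suppose that Assumption \ref{as:LR} holds, and let $i\ne j$. For any strategy in (a)--(c), the error probabilities under $H_i$ and $H_j$ sum to at least $\frac12e^{-n\Lambda\bar h-A\sqrt n}$, where $\bar h=\sup_\gamma h_\gamma(i,j)$ and $A=\log4+\frac12\log^2\Lambda$. For a parallel strategy with quantizers $\gamma_k$, we may take $\bar h=\frac1n\sum_kh_{\gamma_k}(i,j)$.
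\end{Lemma}
\begin{IEEEproof}
Let $Q=(P_i+P_j)/2$ and $l\in\{i,j\}$. If $x,x'>0$ are within a factor $\Lambda$ of each other, Proposition \ref{A:d} gives
\[
d\Big(\frac{x+x'}2,x\Big)\le\frac{(x-x')^2}{8\min\{x,x'\}}\le\frac\Lambda2\big(\sqrt x-\sqrt{x'}\big)^2 .
\]
Summing over messages, the Kullback--Leibler divergence satisfies $D(Q^\gamma\|P_l^\gamma)\le\Lambda h_\gamma(i,j)$. Since $|\log(Q^\gamma/P_l^\gamma)|\le\log\Lambda$, Hoeffding's lemma yields, for $t>0$,
\[
\sum_yQ^\gamma(y)^{1+t}P_l^\gamma(y)^{-t}\le\exp\big(t\Lambda h_\gamma(i,j)+\tfrac12t^2\log^2\Lambda\big).
\]
Take $t=1/\sqrt n$ and apply Lemma \ref{lem:product}, or independence in the parallel case. By Markov's inequality, the transcripts with $\log(Q(\tau)/P_l(\tau))>n\Lambda\bar h+A\sqrt n$ have $Q$-probability at most $1/4$. Hence $\sum_\tau\min\{P_i(\tau),P_j(\tau)\}\ge\frac12e^{-n\Lambda\bar h-A\sqrt n}$, which proves the lemma.
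\end{IEEEproof}

\begin{Theorem}\label{thm:weak}
Under Assumption \ref{as:LR}, $\cE_f\le\Lambda(M-1)\cE_1$. Conversely, for every $M$ and $\Lambda>1$, there is a problem with $\Gamma=\Gamma_1$ that satisfies Assumption \ref{as:LR} and has $\cE_\infty\ge\Lambda^{-2}(M-1)\cE_1>0$.
\end{Theorem}
\begin{IEEEproof}
Lemma \ref{lem:two} gives $\cE_f\le\Lambda h^*$, so the first claim follows from Proposition \ref{prop:pairs}.

For the second claim, let $\mathcal X$ be the unit sphere in $\mathbb R^{M-1}$, with uniform distribution $\sigma$. Let $m_i$ be the vector whose first $i-1$ coordinates are $1$ and whose other coordinates are $0$. Put $\eta=(\Lambda-1)/(\Lambda+1)$ and $\epsilon=\eta/\sqrt M$. Let $P_i$ have density $1+\epsilon\langle m_i,x\rangle\in[1-\eta,1+\eta]$. Assumption \ref{as:LR} holds. The $P_i$ are distinct, so $\cE_1>0$ by Proposition \ref{prop:pairs}.

A one-bit quantizer $\gamma$ is the indicator of a set $C$. Let $\alpha=\sigma(C)$ and $a^\gamma=(\alpha(1-\alpha))^{-1/2}\int_Cx\,d\sigma$, with $a^\gamma=0$ if $\alpha\in\{0,1\}$. The Cartwright--Field inequality (Proposition \ref{A:ineq}), applied to both messages, gives
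\begin{equation}\label{eq:sphere}
\frac{\epsilon^2\var_p\langle m_I,a^\gamma\rangle}{2(1+\eta)}\le J_\gamma(p)\le\frac{\epsilon^2\var_p\langle m_I,a^\gamma\rangle}{2(1-\eta)} .
\end{equation}
The set of vectors $a^\gamma$ is invariant under orthogonal maps, and $F=\sup_\gamma|a^\gamma|^2\in(0,1]$.

By \eqref{eq:sphere}, $\sum_{k<M}h_\gamma(k,k+1)\le\epsilon^2F/(8(1-\eta))$ for every $\gamma$. Given a parallel strategy, apply Lemma \ref{lem:two} to the pair $\{k,k+1\}$ with the smallest $\bar h$. We obtain
\[
\cE_1\le\frac{\Lambda\epsilon^2F}{8(1-\eta)(M-1)}.
\]

Next, let $I\sim p\in\cP_{1/2}$, and let $k$ be a median of $I$. Then $s=\P(I<k)$ and $t=\P(I>k)$ satisfy $s,t\le\frac12\le s+t$. The indicators of $\{I\ge k\}$ and $\{I>k\}$ are coordinates of $m_I$, or constants. Subtracting $\frac14$ from the diagonal of their covariance matrix leaves
\[
\begin{pmatrix}-(\frac12-s)^2&st\\ st&-(\frac12-t)^2\end{pmatrix}.
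\]
Its determinant is nonpositive, because $0\le\frac12-s\le t$ and $0\le\frac12-t\le s$. So $m_I$ has variance at least $\frac14$ in some unit direction. By \eqref{eq:sphere} and Lemma \ref{lem:seq}, $\cE_\infty\ge\epsilon^2F/(8(1+\eta))$. Since $(1+\eta)/(1-\eta)=\Lambda$, the claim follows.
\end{IEEEproof}

\subsection{Arbitrary Observations}

When observations are strong, a sensor can test several hypotheses by itself. This keeps the gain linear in $M$.

\begin{Theorem}\label{thm:linear}
If $\Gamma=\Gamma_b$, then $\cE_f\le64M\cE_1$ for all $P_1,\dots,P_M$ and all $b\ge1$.
\end{Theorem}
\begin{IEEEproof}
If $\cE_f\le12$, then Lemma \ref{lem:converse} gives $h^*\ge\cE_f/13$, and Proposition \ref{prop:pairs} applies. Otherwise, fix a finite $E\in(12,\cE_f]$. It suffices to show that $\cE_1\ge E/(64M)$.

By Lemma \ref{lem:converse} and data processing, $\int\sqrt{dP_i\,dP_j}\le e^{-E/2}$ for $i\ne j$. For $T\subseteq[M]$ with $|T|\le e^{E/4}$, let $\hat\imath_T$ be the maximum likelihood decision within $T$ from one observation. By the union bound, it errs with probability at most $e^{-E/4}<1/4$ under each hypothesis in $T$. For each $\xi:T\to\{\pm1\}$ we have a one-bit quantizer $\xi(\hat\imath_T)$.

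If $M\le e^{E/4}$, take $T=[M]$ and use all the maps $\xi$ equally often. For each pair, half of them have $\xi(i)\ne\xi(j)$, and for these $1-h_\gamma(i,j)\le2e^{-E/8}$. By \eqref{eq:map},
\begin{equation}\label{eq:strong}
\cE_1\ge\tfrac12(E/8-\log2)\ge E/32 .
\end{equation}

Otherwise, let $k=\lfloor e^{E/4}\rfloor$, so that $E\le k-1<M$. Let $W$ be a distribution on pairs, with resistances $\rho_{ij}$ as in Proposition \ref{A:foster}. Call a pair in its support short if $\rho_{ij}\le2M$. Short pairs carry at least half of $W$. Build $T$ by adding the two ends of one short pair at a time, until $|T|\ge k-1$ or all short pairs have been added. Then $|T|\le k$.

For $t\in T$, let $g_t(i)=P_i(\hat\imath_T=t)$. We have $g_t(t)-g_t(t')\ge\frac12$ for $t'\in T\setminus\{t\}$. Each $t\in T$ lies in a short pair inside $T$, so $\cD_W(g_t)\ge1/(8M)$. If all short pairs were added, we also have $\sum_t\cD_W(g_t)\ge\frac14$. In either case, $\sum_t\cD_W(g_t)\ge(k-1)/(8M)$.

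The quantity $h_\gamma(i,j)$ is at least half the squared total variation distance. For the quantizer $\xi(\hat\imath_T)$ it is thus at least $\frac18\big(\sum_t\xi(t)(g_t(i)-g_t(j))\big)^2$. Averaging over uniform $\xi$, we get
\[
\sup_\gamma\E_Wh_\gamma\ge\frac18\sum_{t\in T}\cD_W(g_t)\ge\frac E{64M}.
\]
Proposition \ref{A:minimax} and \eqref{eq:map} now give $\cE_1\ge E/(64M)$.
\end{IEEEproof}

For a general $\Gamma$, some restriction on the strength of the observations is needed.

\begin{Example}\label{ex:quad}
Suppose that one quantizer outputs an unordered pair consisting of the true hypothesis and a uniformly chosen other one. For each pair $i<j$, another quantizer outputs a bit that equals $1$ with probability $e^{-L}$ under $H_i$, $1-e^{-L}$ under $H_j$, and $1/2$ otherwise. No other quantizers are allowed. One sensor suffices to find a pair containing the truth, so $\cE_2\ge L/2-\log2$. In a parallel strategy, some pair has its own quantizer used at most $n/\binom M2$ times. For that pair, $\sum_y\min\{P_i^\gamma(y),P_j^\gamma(y)\}$ is at least $e^{-L}$ for its own quantizer and at least $1/M$ for the others. Hence $\cE_1\le L/\binom M2+\log M$, and the gain is of order at least $M^2$ for large $L$.
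\end{Example}

\section{Daisy Chains with $r$ Stages}\label{sec:stages}

Lemma \ref{lem:converse} says that if feedback performs well, then every undecided belief has a good quantizer. A stage of a daisy chain needs more, namely one design that is good for all the beliefs that may arise during the stage. We first bound the cost of this requirement, and then chain the stages together.

\subsection{A Comparison Inequality}

The following lemma replaces a random belief by a single belief. The essential point is that $p$ does not depend on $\lambda$, and hence does not depend on the quantizer.

\begin{Lemma}\label{lem:compare}
Let $u\in[0,\frac12]^M$ and $\kappa=\sum_iu_i$. Let $S$ be a random variable with finitely many values. For each value $s$, let $\nu_s$ be a probability vector with $\nu_s(i)\le u_i$ for all $i$. Then there is a $p\in\cP_{2/3}$ such that, for all $\lambda\in[0,\infty)^M$,
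\begin{align}
\var_p(\sqrt\lambda)&\le54\,\kappa\,\E\big[\var_{\nu_S}(\sqrt\lambda)\big],\label{eq:cmpV}\\
G_p(\lambda)&\le856\,\kappa\,\E\big[G_{\nu_S}(\lambda)\big].\label{eq:cmpG}
\end{align}
\end{Lemma}
\begin{IEEEproof}
Given $S$, draw $I\sim\nu_S$, and let $\omega$ be the distribution of $I$. Given $I$, let $S'$ be a conditionally independent copy of $S$. For $f:[M]\to\mathbb R$, write $\nu_sf=\sum_i\nu_s(i)f(i)$ and
\[
\cD(f)=\E(f(I)-\nu_Sf)^2=\E[\var_{\nu_S}(f)].
\]

\emph{Step 1: a trace bound.} On $L^2(\omega)$, define $(Tf)(i)=\E[\nu_Sf\mid I=i]$. Since $\langle g,Tf\rangle=\E[(\nu_Sg)(\nu_Sf)]$, the operator $T$ has an orthonormal eigenbasis $e_k$ with eigenvalues $t_k\in[0,1]$, and $\cD(f)=\sum_k(1-t_k)\langle f,e_k\rangle^2$. The diagonal entries of $T$ are $\E[\nu_S(i)\mid I=i]\le u_i$, so $\sum_kt_k\le\kappa$. Moreover,
\[
\E(\nu_Se_k-\nu_{S'}e_k)^2=2\langle e_k,Te_k\rangle-2\|Te_k\|^2=2t_k(1-t_k).
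\]
In particular, $\nu_Se_k=\nu_{S'}e_k$ almost surely if $t_k=1$. Let
\[
\rho(s,s')=\sum_{k:\,t_k<1}\frac{(\nu_se_k-\nu_{s'}e_k)^2}{1-t_k}.
\]
Then $\E\rho(S,S')\le2\kappa$. By the Cauchy--Schwarz inequality, almost surely
\begin{equation}\label{eq:res}
(\nu_Sf-\nu_{S'}f)^2\le\rho(S,S')\,\cD(f)\quad\text{for all }f.
\end{equation}

\emph{Step 2: choice of $p$.} Call a value $(s,i)$ of $(S,I)$ good if it has positive probability and
\[
\omega_i\ge\frac{u_i}{8\kappa},\qquad\E[\rho(s,S')\mid I=i]\le16\kappa .
\]
Each condition fails with probability at most $1/8$, the second by Markov's inequality. So there is an $s_0$ such that the set of $i$ with $(s_0,i)$ good has $\nu_{s_0}$-probability at least $3/4$. Let $p$ be $\nu_{s_0}$ conditioned on this set. Then $p_i\le\frac43u_i\le\frac23$, and
\begin{equation}\label{eq:dom}
p_i\le11\kappa\,\omega_i\quad\text{for all }i.
\end{equation}
For $i$ in the support of $p$, Bayes' rule also gives
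\begin{equation}\label{eq:bayes}
\P(S'=s\mid I=i)=\P(S=s)\,\nu_s(i)/\omega_i\le8\kappa\,\P(S=s).
\end{equation}

\emph{Step 3: proof of \eqref{eq:cmpV}.} Let $f=\sqrt\lambda$ and $z=\nu_{s_0}f$. For $i$ in the support of $p$, \eqref{eq:res} gives
\begin{equation}\label{eq:near}
\E[(z-\nu_{S'}f)^2\mid I=i]\le16\kappa\,\cD(f).
\end{equation}
Hence $(f(i)-z)^2\le2\E[(f(i)-\nu_{S'}f)^2\mid I=i]+32\kappa\cD(f)$. Averaging over $p$ and using \eqref{eq:dom}, we get $\var_p(f)\le(22+32)\kappa\cD(f)$.

\emph{Step 4: proof of \eqref{eq:cmpG}.} This does not follow from Step 3, because one very small $\lambda_i$ can ruin a geometric mean while hardly changing a variance. By continuity we may assume that $\lambda>0$. Let $d$ be as in Proposition \ref{A:d}, and let $q_s=\prod_i\lambda_i^{\nu_s(i)}$. That proposition gives
\[
\beta:=\E[G_{\nu_S}(\lambda)]=\E\,d(q_S,\lambda_I)\ge\E(f(I)-\sqrt{q_S})^2=\cD(f)+\beta',
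\]
where $\beta'=\E(\nu_Sf-\sqrt{q_S})^2$. Fix $i$ in the support of $p$. By \eqref{eq:bayes}, \eqref{eq:near} and Minkowski's inequality,
\[
\E[(z-\sqrt{q_{S'}})^2\mid I=i]\le\big(\sqrt{16\kappa\cD(f)}+\sqrt{8\kappa\beta'}\big)^2\le24\kappa\beta .
\]
Let $\Delta=\sqrt{48\kappa\beta}$, and define $q$ by $\sqrt q=\max\{z-\Delta,0\}$. Note that $q$ does not depend on $i$. Given $I=i$, with probability at least $1/2$ we have $|z-\sqrt{q_{S'}}|\le\Delta$, and therefore $0\le\sqrt{q_{S'}}-\sqrt q\le2\Delta$. On this event,
\[
d(q,\lambda_i)\le4d(q_{S'},\lambda_i)+16\Delta^2 .
\]
Indeed, if $\lambda_i\le q$, this holds because $d(\cdot,\lambda_i)$ increases on $[\lambda_i,\infty)$. If $\lambda_i>q$, it follows from Proposition \ref{A:d}, since
\[
d(q,\lambda_i)\le2(\sqrt{\lambda_i}-\sqrt q)^2\le4(\sqrt{\lambda_i}-\sqrt{q_{S'}})^2+16\Delta^2 .
\]
Averaging over the event gives $d(q,\lambda_i)\le8\E[d(q_{S'},\lambda_i)\mid I=i]+768\kappa\beta$. Finally, by Proposition \ref{A:d} and \eqref{eq:dom},
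\[
G_p(\lambda)\le\sum_ip_i\,d(q,\lambda_i)\le(88+768)\kappa\beta .
\]
\end{IEEEproof}

\subsection{The Design of One Stage}

The fusion center will keep a weight $\mu_i\ge0$ for each hypothesis. For $B\subseteq[M]$, let
\[
\mu^-(B)=\sum_{i\in B}\mu_i-\max_{i\in B}\mu_i ,
\]
with $\mu^-(\emptyset)=0$. This is nondecreasing in $B$. The next lemma separates every set that is heavy in this sense, and separates heavier sets more strongly. The use of all scales at once is what avoids logarithmic factors in Theorem \ref{thm:main}.

\begin{Lemma}\label{lem:stage}
Let $F$ stand for either $J$ or $V$, and suppose that $F^*>0$. Let $R=\mu^-([M])>0$, $K\ge1$, $\theta=F^*/(5400K)$ and $x_B=K\mu^-(B)/R$. Call $B$ heavy if $x_B\ge1$.
\begin{itemize}
\item[(i)] There is a design $w$ such that every heavy $B$ supports a probability vector $\nu_B$ with $F_w(\nu_B)\ge\theta\sqrt{x_B}$.
\item[(ii)] Suppose that $c\in[0,\infty]^M$ satisfies $\sum_i\nu_B(i)c_i\ge\sqrt{x_B}$ for all heavy $B$, where $0\cdot\infty=0$. Then the sets $B_t=\{i:c_i<t\}$ satisfy
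\[
\int_0^\infty e^{-t}\mu^-(B_t)\,dt\le\frac{3R}K .
\]
\end{itemize}
\end{Lemma}
\begin{IEEEproof}
Fix $L\ge1$ and let $u_i=\min\{\frac12,L\mu_i/R\}$. Treating a heaviest hypothesis separately, we have $\sum_iu_i\le L+\frac12\le\frac32L$. If $\mu^-(B)\ge R/L$, then $\sum_{i\in B}u_i\ge1$. This is clear if two elements of $B$ have $u_i=\frac12$. Otherwise, $u_i=L\mu_i/R$ for all but a heaviest element of $B$, and the sum is at least $L\mu^-(B)/R$. Let $\nu_{B,L}$ be the restriction of $u$ to $B$, normalized to sum to $1$. Then $\nu_{B,L}\le u$.

Take any distribution on the sets $B$ with $\mu^-(B)\ge R/L$. Apply Lemma \ref{lem:compare} with $\lambda=P^\gamma(y)$, and sum over $y$. We obtain one $p\in\cP_{2/3}$ with $F_\gamma(p)\le1284L\,\E F_\gamma(\nu_{B,L})$ for all $\gamma$. Thus $\sup_\gamma\E F_\gamma(\nu_{B,L})\ge F^*/(1284L)$. By Proposition \ref{A:minimax}, there is a design $w_L$ with
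\[
F_{w_L}(\nu_{B,L})\ge\frac{F^*}{1350L}\quad\text{whenever }\mu^-(B)\ge R/L .
\]
Let $w$ be a mixture that gives weight at least $2^{-s-1}$ to $w_{K/4^s}$, for each integer $s\ge0$ with $4^s\le K$. A heavy $B$ has $4^s\le x_B<4^{s+1}$ for one such $s$, since $x_B\le K$. With $\nu_B=\nu_{B,K/4^s}$, we get $F_w(\nu_B)\ge2^sF^*/(2700K)\ge\theta\sqrt{x_B}$. This proves (i).

If $B_t$ is heavy, the hypothesis of (ii) gives $\sqrt{x_{B_t}}<t$. Hence $x_{B_t}\le1+t^2$ for all $t$, and (ii) follows by integration.
\end{IEEEproof}

\subsection{Error Exponents}

\begin{Theorem}\label{thm:main}
For all distributions $P_1,\dots,P_M$, every set $\Gamma$ and every integer $r\ge1$,
\[
\cE_r\ge2\cdot10^{-6}\,M^{-1/r}\min\{\cE_f,1\}.
\]
\end{Theorem}
\begin{IEEEproof}
We may assume that $\cE_f>0$, so that $J^*>0$ by Lemma \ref{lem:converse}. Let $K=3e^2(M-1)^{1/r}$ and $\theta=J^*/(5400K)$. Each stage uses $m=\lfloor n/r\rfloor$ sensors. All weights are initially $1$.

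In a stage with current weights $\mu$, all $m$ sensors use the design $w$ of Lemma \ref{lem:stage} for $F=J$. If $\mu^-([M])=0$, they use any design, and no set is considered heavy. Let $y$ be the record of quantizers and messages in this stage. Let $P_i(y)$ be its probability under $H_i$, given the earlier stages. Define
\[
Q(y)=\sum_iP_i(y)+\sum_{B\text{ heavy}}e^{m\theta\sqrt{x_B}}\prod_iP_i(y)^{\nu_B(i)} .
\]
The term for $B$ has total mass $e^{m\theta\sqrt{x_B}}(1-J_w(\nu_B))^m\le1$. Heavy sets have at least two elements, so $\sum_yQ(y)\le2^M$. On observing $y$, the fusion center computes
\[
c_i=\frac1{m\theta}\log\frac{Q(y)}{P_i(y)}
\]
and replaces $\mu_i$ by $\mu_i'=\mu_ie^{-c_i}$. Since $Q(y)$ is at least each of its terms, $c\ge0$ and $\sum_i\nu_B(i)c_i\ge\sqrt{x_B}$ for all heavy $B$. Thus Lemma \ref{lem:stage}(ii) applies to every possible $y$, however unlikely it is.

Consider the potential $\Psi(\mu)=\max_i\mu_i\sum_{j\ne i}\mu_j$. For any $B$, the product $\mu_i\sum_{j\in B\setminus\{i\}}\mu_j$ is maximized over $i\in B$ by a heaviest element $k$. Indeed, the difference between its values at $k$ and at $i$ is $(\mu_k-\mu_i)\sum_{j\in B\setminus\{i,k\}}\mu_j$. In particular, $\Psi(\mu)=(\max_k\mu_k)\,\mu^-([M])$. Since $e^{-c_i-c_j}\le\int_0^\infty e^{-t}\mathbf 1\{i,j\in B_t\}\,dt$, we obtain for every $i$
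\[
\mu_i'\sum_{j\ne i}\mu_j'\le(\max_k\mu_k)\int_0^\infty e^{-t}\mu^-(B_t)\,dt\le\frac3K\Psi(\mu).
\]
So $\Psi(\mu')\le3\Psi(\mu)/K$, and this is trivially true if $\mu^-([M])=0$. After $r$ stages, $\Psi\le(M-1)(3/K)^r=e^{-2r}$.

The fusion center outputs a hypothesis of largest final weight. If the output is not $j$, then $\mu_j^2\le\Psi\le e^{-2r}$. Let $Q(\tau)$ be the product of the values $Q(y)$ over the stages, so that $\sum_\tau Q(\tau)\le2^{Mr}$. The final weights are $\mu_j=(P_j(\tau)/Q(\tau))^{1/(m\theta)}$. Hence $P_j(\tau)\le e^{-rm\theta}Q(\tau)$ for every transcript on which the output is not $j$. The error probability under each $H_j$ is therefore at most $2^{Mr}e^{-rm\theta}$. We conclude that
\[
\cE_r\ge\theta=\frac{J^*}{16200\,e^2(M-1)^{1/r}},
\]
and Lemma \ref{lem:converse} completes the proof.
\end{IEEEproof}

Example \ref{ex:quad} shows that $\min\{\cE_f,1\}$ cannot be replaced by $\cE_f$ for general $\Gamma$.

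\subsection{Finitely Many Sensors}

The factor $2^{Mr}$ makes the preceding bound useless for small $n$. The variance form of Lemma \ref{lem:compare} gives a finite-sample result, with no restriction on the strength of the observations.

\begin{Theorem}\label{thm:finite}
There is an absolute constant $C$ such that, for all $P_1,\dots,P_M$, every $\Gamma$ and every integer $r\ge1$,
\[
N_r\le CrM^{1/r}/V^*\qquad\text{and}\qquad N_\infty\ge10^{-5}/V^* .
\]
Consequently, $N_r\le10^5CrM^{1/r}N_\infty$.
\end{Theorem}
\begin{IEEEproof}
For the first bound, assume that $V^*>0$. Let $K=30(M-1)^{1/r}$ and $\theta=V^*/(5400K)$. In each stage, $m=\lceil2/\theta\rceil$ sensors use the design of Lemma \ref{lem:stage} for $F=V$ and the weights $\mu_i=\sqrt{\ell_i}$ of the transcript so far. Let $\Phi=\sum_{i<j}\mu_i\mu_j$ and $R=\mu^-([M])$. If $R=0$, then $\Phi$ remains $0$ under any design. Otherwise, label the hypotheses so that $\mu_1\ge\dots\ge\mu_M$.

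Fix $i$ and let $c_j=2h_w(i,j)/\theta$. A variance is at most the second moment about any point, so $V_w(\nu)\le2\sum_j\nu(j)h_w(i,j)$ for every $\nu$. Thus Lemma \ref{lem:stage}(ii) applies to $c$. Since $i\in B_t$ for all $t>0$, the elements $j>i$ of $B_t$ have total weight at most $\mu^-(B_t)$. Therefore
\[
\sum_{j>i}\mu_j(1-h_w(i,j))^m\le\sum_{j>i}\mu_je^{-c_j}\le\frac{3R}K .
\]
The new value of $\Phi$, summed over the records of the stage, is
\[
\sum_{i<j}\mu_i\mu_j(1-h_w(i,j))^m\le\frac{3R}K\sum_i\mu_i\le\frac6K\Phi ,
\]
because $2\Phi=\sum_i\mu_i\sum_{j\ne i}\mu_j\ge R\sum_i\mu_i$. By \eqref{eq:map}, the error probability after $r$ stages is at most $\frac{M-1}2(6/K)^r\le\frac1{10}$. Since $V^*\le1$, the number $rm$ of sensors has the required order.

For the second bound, suppose that $n=N_\infty<10^{-5}/V^*$. Choose $p\in\cP_{2/3}$ such that $v=\sup_\gamma V_\gamma(p)$ satisfies $nv\le10^{-5}$. Take a sequential strategy with error probability at most $1/10$ for the prior $p$. Run it on i.i.d.\ observations from $Q=\sum_ip_iP_i$, and let $I\sim p$ be independent of the transcript. If sensor $k$ uses $\gamma_k$ and sends $Y_k$, put
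\[
U_k=\sqrt{P_I^{\gamma_k}(Y_k)/Q^{\gamma_k}(Y_k)}-1,\qquad
a_k=1-\sum_y\sqrt{P_I^{\gamma_k}(y)Q^{\gamma_k}(y)} .
\]
Given $I$ and the earlier messages, $U_k$ has mean $-a_k$ and second moment $2a_k$. Since $I$ is independent of $\gamma_k$ and the square root is concave, $\E a_k\le v$. Hence $\E\sum_kU_k^2\le2nv$. By orthogonality of the martingale differences $U_k+a_k$, also $\E|\sum_kU_k|\le nv+\sqrt{2nv}$.

By Markov's inequality, with probability at least $0.95$ we have both $\sum_kU_k^2\le0.01$ and $|\sum_kU_k|\le0.1$. On this event, $\log(1+U_k)\ge U_k-U_k^2$, so
\[
P_I(\tau)/Q(\tau)=\prod_k(1+U_k)^2\ge e^{-0.22}>0.8 .
\]
The decision differs from $I$ with probability at least $1/3$, because $p\in\cP_{2/3}$. Changing measure, the true error probability is at least $0.8(1/3-0.05)>1/10$. This is a contradiction.
\end{IEEEproof}

\subsection{Optimality of the Tradeoff}

\begin{Theorem}\label{thm:tree}
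For every $M$, there are $\epsilon>0$ and distributions $P_1,\dots,P_M$ on a finite set such that, for $\Gamma=\Gamma_b$ and all integers $b,r\ge1$,
\[
\frac{\epsilon^2}{25}\le\cE_\infty\le\cE_f\le1,\qquad\cE_r\le16(2^b-1)\,\epsilon^2M^{-1/r}.
\]
Moreover, $N_\infty=O(\epsilon^{-2}\log M)$ and $N_r\ge M^{1/r}/(20(2^b-1)\epsilon^2)$.
\end{Theorem}
\begin{IEEEproof}
Let $L=\lfloor\log_2M\rfloor$ and $\epsilon=1/(24(L+1))$. Identify the hypotheses with the leaves of a rooted tree in which every internal node has two children and every leaf has depth $L$ or $L+1$. For an internal node $v$, let $\sigma_v(i)$ be $+1$ or $-1$ if the path to leaf $i$ turns left or right at $v$, and $0$ if it avoids $v$. An observation is a vector $x$ with one sign $x_v$ for each internal node. With respect to the uniform distribution, $P_i$ has density
\begin{equation}\label{eq:tree}
1+\epsilon\sum_v\sigma_v(i)x_v\in\big[\tfrac{23}{24},\tfrac{25}{24}\big].
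\end{equation}
Thus Assumption \ref{as:LR} holds with $\Lambda=25/23$, and $\cE_f\le\log\Lambda<1$.

Let $p\in\cP_{2/3}$, and let $v$ be the deepest node whose leaves have total probability more than $2/3$. This node is internal, and $\sigma_v$ takes each of its three values with $p$-probability at most $2/3$. Two independent copies of it differ with probability at least $1/3$, so $\var_p(\sigma_v)\ge1/6$. The quantizer $\gamma(x)=x_v$ has message probabilities $(1\pm\epsilon\sigma_v(i))/2$. By the mean value theorem,
\[
J_\gamma(p)\ge V_\gamma(p)\ge\frac{\epsilon^2\var_p(\sigma_v)}{4(1+\epsilon)}\ge\frac{\epsilon^2}{25}.
\]
The bound on $\cE_\infty$ follows from Lemma \ref{lem:seq}. The bound on $N_\infty$ follows from Theorem \ref{thm:finite} with $r=\lceil\log M\rceil$.

Now fix an $r$-stage strategy. Let $k=\lfloor(L-1)/r\rfloor\ge L/r-1$, so that $2^k\ge M^{1/r}/4$. Choose the true leaf $I$ by walking down from the root with fair coin tosses, and let $P_e$ be the error probability for this prior. Consider a reference experiment with the same prior and strategy, in which the observations of stage $t$ have the density \eqref{eq:tree} with the sum restricted to nodes of depth less than $tk$. There, the first $t$ stages depend on $I$ only through the first $tk$ tosses. Since $rk<L$, the $L$th toss is independent of the transcript, and the decision is wrong with probability at least $1/2$.

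Consider a sensor in stage $t$ of the reference experiment. Condition on the earlier stages and the first $(t-1)k$ tosses. This fixes its quantizer, whose nonempty cells we call $A_y$, and leaves the later tosses fair and independent. The variables $\sigma_v(I)$ at depths at least $tk$ are then pairwise orthogonal, with second moments at most $2^{-k}$. Let $\alpha_y$ and $g_{v,y}$ be the means of $\mathbf 1_{A_y}$ and $x_v\mathbf 1_{A_y}$ under the uniform distribution. Bessel's inequality gives $\sum_vg_{v,y}^2\le\alpha_y(1-\alpha_y)$.

We bound the Kullback--Leibler divergence of the reference message distribution from the true one by the $\chi^2$ divergence, and use $P_I(A_y)\ge\alpha_y/2$. Its conditional mean is at most
\[
\sum_y\frac{2\epsilon^2}{\alpha_y}\,\E\Big(\sum_{\text{depth}(v)\ge tk}\sigma_v(I)g_{v,y}\Big)^2
\le2\epsilon^22^{-k}\sum_y(1-\alpha_y)\le8(2^b-1)\epsilon^2M^{-1/r}.
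\]
Apply the chain rule to the two joint distributions of $(I,\tau)$, and then data processing to the error event. We obtain
\[
\tfrac12\log(1/P_e)-\log2\le8n(2^b-1)\epsilon^2M^{-1/r}.
\]
This gives the bounds on both $\cE_r$ and $N_r$.
\end{IEEEproof}

Theorems \ref{thm:main} and \ref{thm:tree} together show that, for one-bit messages and all $M$ and $r$,
\[
\frac{M^{1/r}}{400}\le\sup\frac{\cE_f}{\cE_r}\le5\cdot10^5\,M^{1/r},
\]
where the supremum is over all problems with $M$ hypotheses and $0<\cE_f\le1$.

For fixed $b$, the problem of Theorem \ref{thm:tree} has $\cE_r=\Theta(\epsilon^2M^{-1/r})$ uniformly in $r$. In particular, the full feedback daisy chain gains a factor of order $\sqrt M$ over the parallel configuration. The two-message sequential and full feedback architectures of \cite{Tay}, with one-bit messages, gain at least this order as well. They can imitate a two-stage chain with $b=1$, while their parallel counterpart has $b=2$.

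\section{Conclusion}\label{sec:concl}

The absence of a feedback gain for two hypotheses is, for weak observations, the first case of a general law: the largest gain in the error exponent is a factor $M-1$. With $b$-bit messages the gain is $O(M)$ for all observations and all patterns of interaction. When the exponent is at most $1$, the largest loss from using only $r$ stages is of order $M^{1/r}$. A number of stages that is logarithmic in $M$, and independent of the number of sensors, therefore retains a constant fraction of the optimal exponent.

Some questions remain. For $\Gamma=\Gamma_b$ and $r\ge2$, we do not know whether $\min\{\cE_f,1\}$ in Theorem \ref{thm:main} can be replaced by $\cE_f$. By \eqref{eq:strong}, the replacement is valid at the cost of a factor $O(\log M)$. Our bounds on the worst-case ratio $N_r/N_\infty$ differ by a factor of order $r\log M$ for fixed $b$. We have not optimized the absolute constants. Finally, our designs come from games whose size is exponential in $M$, and it would be useful to compute them efficiently.

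\appendices
\section{Mathematical Preliminaries}

The first result is the minimax theorem for a game in which one player has finitely many choices. It follows by separating the convex hull of the payoff vectors from an orthant.

\begin{PropA}\label{A:minimax}
Let $a_\gamma(s)\in[0,1]$ for $\gamma\in\Gamma$ and $s$ in a finite set. Suppose that $\sup_\gamma\E a_\gamma(S)\ge a$ for every distribution of $S$. Then for every $a'<a$ there is a design $w$ with $\sum_\gamma w(\gamma)a_\gamma(s)\ge a'$ for all $s$.
\end{PropA}

The next result is Foster's theorem on effective resistances \cite{Fos}.

\begin{PropA}\label{A:foster}
Let $W$ be a distribution on the unordered pairs of distinct elements of $[M]$, and let $\cD_W(f)=\sum_{i<j}W_{ij}(f(i)-f(j))^2$. For the pairs in the support of $W$, there are numbers $\rho_{ij}$ such that $\sum_{i<j}W_{ij}\rho_{ij}\le M-1$ and $(f(i)-f(j))^2\le\rho_{ij}\cD_W(f)$ for all $f$.
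\end{PropA}
\begin{IEEEproof}
Let $v_{ij}$ be the difference of the $i$th and $j$th unit vectors, and let $A=\sum_{i<j}W_{ij}v_{ij}v_{ij}^\top$, with pseudoinverse $A^+$. Put $\rho_{ij}=v_{ij}^\top A^+v_{ij}$. Then $\sum W_{ij}\rho_{ij}=\operatorname{rank}A\le M-1$. If $W_{ij}>0$, then $v_{ij}$ is in the range of $A$, and the last claim is the Cauchy--Schwarz inequality.
\end{IEEEproof}

\begin{PropA}\label{A:d}
For $q\ge0$ and $x>0$, let $d(q,x)=q\log(q/x)-q+x$.
\begin{itemize}
\item[(i)] For $\lambda>0$, $G_p(\lambda)=\min_{q\ge0}\sum_ip_id(q,\lambda_i)$, and the minimizer is $\bar q=\prod_i\lambda_i^{p_i}$.
\item[(ii)] We have $d(q,x)\ge(\sqrt q-\sqrt x)^2$. If $q\le x$, then $d(q,x)\le2(\sqrt q-\sqrt x)^2$.
\item[(iii)] The function $d(\cdot,x)$ increases on $[x,\infty)$, and $d(q,x)\le(q-x)^2/(2\min\{q,x\})$ for $q>0$.
\end{itemize}
\end{PropA}
\begin{IEEEproof}
Claim (i) follows from the identity $\sum_ip_id(q,\lambda_i)=G_p(\lambda)+d(q,\bar q)$. For (ii), take $x=1$ and $q=t^2$ by homogeneity. Then $d(t^2,1)-(1-t)^2=2t\,d(t,1)\ge0$. The function $2(1-t)^2-d(t^2,1)$ vanishes at $t=1$ and has derivative $-4d(t,1)\le0$. For (iii), the first two derivatives of $d$ in $q$ are $\log(q/x)$ and $1/q$.
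\end{IEEEproof}

\begin{PropA}\label{A:ineq}
\begin{itemize}
\item[(i)] (Hoeffding \cite{Hoe}.) If $Z$ takes values in an interval of length $a$, then $\E e^{tZ}\le\exp(t\E Z+t^2a^2/8)$ for all real $t$.
\item[(ii)] (Cartwright and Field \cite{CarFie}.) If $0<a\le\lambda_i\le a'$ for all $i$, then $\var_p(\lambda)/(2a')\le G_p(\lambda)\le\var_p(\lambda)/(2a)$.
\end{itemize}
\end{PropA}

\end{document}
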